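\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\size}{\texttt{size}}
\DeclareMathOperator{\dom}{\texttt{dom}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\pr}{pr}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\bo}{\mathbf o}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{\Large\bf Faster tests for the complexity of a valued CSP language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebraic condition determines whether a valued constraint language $\Gamma$ on a $d$-element domain is tractable or NP-hard. Kolmogorov showed that for finite-valued $\Gamma$ it can be tested in $O(\sqrt[3]3^{\,d}\cdot poly(\size(\Gamma)))$ time. If infinite costs are allowed, the known tests enumerate operations of fixed arity and take time $2^{\Omega(d^3\log d)}$.

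We test an arbitrary general-valued language in $\size(\Gamma)^{O(d)}$ time, and in $2^{O(d\log d)}\cdot poly(\size(\Gamma))$ time if its arity is bounded. The main ingredient is an algorithm that solves every CSP instance $\I$ with an idempotent Siggers polymorphism in $\size(\I)^{O(d)}$ time, without being given the polymorphism. For finite-valued languages we improve Kolmogorov's bound by a factor $2^{\frac13\sqrt{d\log d}}$. For bounded arity we also reduce the finite-valued test to one $k$-SAT instance on $2d$ variables, so the recently announced refutation of the Exponential Time Hypothesis makes it subexponential.
\end{abstract}

\section{Introduction}

An instance of the {\em Valued Constraint Satisfaction Problem} (VCSP) asks to minimize a sum of cost functions over a finite domain $D$. When the functions come from a fixed {\em language} $\Gamma$, the problem is polynomial-time solvable if $\Gamma$ satisfies a certain algebraic condition, and NP-hard otherwise~\cite{Bulatov,KKR,KO,Zhuk}. Following Kolmogorov~\cite{Kol}, we call languages that satisfy the condition {\em solvable}. We study the {\em meta-problem} of recognizing them when $D$ is part of the input. It is NP-complete for $\{0,1\}$-valued languages~\cite{TZ} and for {\em crisp}, i.e.\ $\{0,\infty\}$-valued, languages~\cite{CL}.

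Let $d=|D|$. The main result of~\cite{Kol} is an $O(\sqrt[3]3^{\,d}\cdot poly(\size(\Gamma)))$ algorithm for {\em finite-valued} languages, whose base is optimal under the Strong Exponential Time Hypothesis (SETH). For general-valued languages the same approach needs an oracle for CSP instances whose polymorphisms are unknown. Without one, the bound given in~\cite{Kol} is that of a linear program with $d^{d^4}$ variables. For crisp languages the ternary identities of~\cite{KMM} lower the search space to $d^{O(d^3)}$, and we know of nothing better. We prove the following.
\begin{itemize}
\item Solvability of a general-valued language can be tested in $\size(\Gamma)^{O(d)}$ time. For bounded arity the time is $2^{O(d\log d)}\cdot poly(\size(\Gamma))$.
\item A CSP instance $\I$ with an idempotent Siggers polymorphism can be solved in $\size(\I)^{O(d)}$ time by a single algorithm that receives only $\I$.
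\item Solvability of a finite-valued language can be tested in $O(\sqrt[3]3^{\,d}\,2^{-\frac13\sqrt{d\log d}}\cdot poly(\size(\Gamma)))$ time. For bounded arity, the SAT algorithm announced in~\cite{OpenAI} gives $2^{o(d)}\cdot poly(\size(\Gamma))$.
\end{itemize}
Only the last sentence depends on~\cite{OpenAI}. We do not reach the bound $\sqrt[3]3^{\,d}$ for general-valued languages, and we do not obtain a uniform polynomial-time CSP algorithm.

\paragraph{Other related work}
The algorithms of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} use the polymorphisms of the language. Whether a polynomial-time algorithm can do without them is a well-known open problem~\cite{BHZ,Bod}. Chen and Larose~\cite{CL} showed that a positive answer would give a polynomial-time test for crisp cores. There are results for special classes. Carbonnel~\cite{Car} tests conservative tractability in polynomial time. Zhuk~\cite{Zhuk25} gives a relaxation that solves all tractable CSPs on at most seven elements. Bodirsky and Wei{\ss}~\cite{BW} study the meta-problem for coset-generating polymorphisms, and Delic and Syed~\cite{DS} have announced a polynomial-time test for Maltsev polymorphisms.

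The Exponential Time Hypothesis (ETH), and hence SETH, was reported false in October 2026 (see~\cite{OpenAI} and the account in~\cite{MIT}). This removes the barrier identified in~\cite{Kol}.

Our CSP algorithm rests on two theorems from Zhuk's proof of the dichotomy, and is not an independent proof of it. Expansions are a variant of his expanded coverings, and our translations are close to his perfect linear congruences. Factoring out central congruences is an idea from~\cite{Bulatov}, and the pairs of solutions in Appendix~\ref{app:trans} come from the Maltsev algorithm of Bulatov and Dalmau~\cite{BD}. What is new is a way to learn the necessary algebraic information from the algorithm's own failures.

Section~\ref{sec:bg} collects the background, and Section~\ref{sec:res} states the results. They are proved in Section~\ref{sec:proofs} and Appendices~\ref{app:tight}--\ref{app:trans}.

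\section{Background}\label{sec:bg}

\subsection{Languages, cores and solvability}

We use the conventions of~\cite{Kol}. Logarithms are binary and $d\ge2$. A cost function $f:D^n\to\mathbb Q\cup\{\infty\}$ is given by listing its values on $\dom f=\{x: f(x)<\infty\}$. We write $\size(\cdot)$ for the length of this encoding plus $d$. In particular, a finite-valued language containing a function of arity $r$ has size at least $d^r$. Let $\Feas(\Gamma)=\{\dom f:f\in\Gamma\}$, and let $\Gamma[B]$ be the restriction of $\Gamma$ to $B\subseteq D$.

A {\em fractional polymorphism} of $\Gamma$ is a probability distribution $\omega$ on operations $g:D^k\to D$ with
$$\mathbb E_{g\sim\omega}\,f(g(x^1,\dots,x^k))\le\tfrac1k\big(f(x^1)+\dots+f(x^k)\big)\qquad\forall f\in\Gamma,\ x^1,\dots,x^k\in\dom f.$$
The set $\supp(\Gamma)$ consists of the operations that have positive probability in some such $\omega$. It is closed under composition, and $\supp^{(1)}(\Gamma)$ is its unary part. An operation is {\em idempotent} if $g(x,\dots,x)=x$, and {\em Siggers} if $g(r,a,r,e)=g(a,r,e,a)$. The language is {\em solvable} if $\supp(\Gamma)$ contains a Siggers operation. A {\em core of $\Gamma$} is a smallest set of the form $g(D)$ with $g\in\supp^{(1)}(\Gamma)$. The language {\em is a core} if $D$ is such a set.

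\begin{lemma}[{\cite[Lemmas 7 and 10]{Kol}}]\label{lem:core}
For $g\in\supp^{(1)}(\Gamma)$, the language $\Gamma$ is solvable if and only if $\Gamma[g(D)]$ is. If $B$ is a core of $\Gamma$, then $\Gamma[B]$ is a core. If moreover $\Gamma$ is solvable, then $\Feas(\Gamma[B])$ has an idempotent Siggers polymorphism.
\end{lemma}

\begin{theorem}[{\cite[Theorems 21 and 25, Lemma 22, Corollary 24]{Kol}}]\label{th:kol}
The following tasks can be done in polynomial time.
\begin{itemize}
\item[(a)] Given a finite-valued $\Gamma$, compute a partition $\Pi$ of $D$ with this property. If $\Gamma$ is solvable, then some $h\in\supp^{(1)}(\Gamma)$ is constant on each class of $\Pi$, and every core meets each class exactly once.
\item[(b)] Given a finite-valued $\Gamma$ and $B\subseteq D$, find $g\in\supp^{(1)}(\Gamma)$ with $g(D)\subseteq B$, or assert that $\Gamma$ is not solvable or $B$ is not a core of $\Gamma$.
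\item[(c)] Given any $\Gamma$, certify that it is solvable, or assert that it is not a solvable core. If $\Gamma$ is not finite-valued, this uses an oracle for CSP instances with at most $d^4$ variables over $\Feas(\Gamma)$ and the unary singleton relations.
\end{itemize}
\end{theorem}

We also use the fact that the basic LP relaxation is tight for all instances of a solvable finite-valued language~\cite{KTZ,TZ}.

\subsection{Algebras and tight instances}

An idempotent operation $w$ of arity $m\ge3$ is a {\em special WNU} if the value $x\circ y=w(x,\dots,x,y)$ does not depend on the position of $y$, and $x\circ(x\circ y)=x\circ y$. Relations with an idempotent Siggers polymorphism have a special WNU polymorphism~\cite{MM}. We fix one such $w$. It appears only in proofs.

An {\em algebra} will mean one obtained from $(D,w)$ by finite products, subalgebras and quotients. A relation is {\em invariant} if $w$ preserves it. Singletons are invariant, and invariance passes to conjunctions, projections, and homomorphic images and preimages. A {\em congruence} is an invariant equivalence relation, and $0$ and $1$ denote the smallest and the largest one. We call a nonempty set $F\subseteq A$ {\em absorbing} if $w(a_1,\dots,a_m)\in F$ whenever some $a_i\in F$. Preimages of absorbing sets under surjective homomorphisms are absorbing.

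The {\em rectangular closure} $\overline P$ of $P\subseteq A\times B$ consists of the pairs $(a,b)$ that are connected in the bipartite graph $P$. It is reached by iterating $P\mapsto PP^{-1}P$, so it is invariant when $P$ is. The closure of a reflexive relation is the equivalence relation it generates.

In an {\em instance}, each variable $x$ ranges over an algebra $D_x$, and each constraint is an invariant relation on distinct variables. A relation is {\em subdirect} if it projects onto each of its domains. An instance is subdirect if its solution set is. The {\em value graph} has vertices $(x,a)$ with $a\in D_x$, two of which are adjacent if they occur in one tuple of one constraint. An instance is {\em connected} if its hypergraph of scopes is connected. A connected instance is {\em linked} if its value graph is connected. We call an instance {\em tight} if it is cycle-consistent and irreducible in the sense of~\cite{Zhuk}, that is:
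\begin{itemize}
\item[(T1)] Every constraint relation is subdirect.
\item[(T2)] For every closed path $x_0,C_1,x_1,\dots,C_k,x_k=x_0$ and every $a\in D_{x_0}$, there are $a_0=a,a_1,\dots,a_k=a$ with $(a_{i-1},a_i)\in\pr_{x_{i-1},x_i}C_i$ for all $i$.
\item[(T3)] Every connected instance made of projections of constraints is linked or subdirect.
\end{itemize}

\begin{theorem}[Zhuk]\label{th:zhuk}
Let $\Theta$ be a tight instance.
\begin{itemize}
\item[(a)] If $\Theta$ is satisfiable and $F\subseteq D_x$ is absorbing, then $\Theta$ has a solution with $x\in F$.
\item[(b)] Let $\Theta=\Theta_0\wedge\Upsilon(\bx,\by)$, where $\Upsilon$ is a subdirect instance and $\bx,\by$ are disjoint nonempty lists of its variables that include all variables shared with $\Theta_0$. If $\Theta$ is unsatisfiable, then so is
$$\Theta_0\wedge\Upsilon(\bx,\by')\wedge\Upsilon(\bx',\by')\wedge\Upsilon(\bx',\by).$$
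Here $\bx',\by'$ are new, and each copy of $\Upsilon$ has its own copies of the remaining variables.
\end{itemize}
\end{theorem}
Part (a) is a case of the theorem on binary absorbing subuniverses in~\cite[Section 5]{Zhuk} (also~\cite[Theorem 43]{Zhuk24}). Part (b) is the theorem on subconstraints in~\cite[Section 9]{Zhuk}, numbered 9.6 on arXiv, for the trivial strategy $s=0$. It is also reproduced in~\cite{Gaysin}. These results allow different domains for different variables, since finitely many idempotent algebras embed in their product.

Regard each variable of $\Theta$ as carrying a trivial unary constraint. An instance $\Theta'$ is an {\em expansion} of $\Theta$ if there are a map $S$ from its variables to those of $\Theta$, and surjective homomorphisms $h_u:D_{S(u)}\to D_u$, with the following property. For each constraint $R(u_1,\dots,u_k)$ of $\Theta'$, some constraint $C$ of $\Theta$ contains all $S(u_i)$ in its scope and satisfies $(h_{u_i}(r_{S(u_i)}))_i\in R$ for all $r\in C$. For example, we may weaken or delete constraints, take several copies of a part of $\Theta$, or add variables that are homomorphic images of old ones. The next lemma is proved in Appendix~\ref{app:tight}.

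\begin{lemma}\label{lem:tight}
(a) An expansion of a tight instance is tight. (b) The conjunction of two tight instances that share exactly one variable is tight.
\end{lemma}

The instance in Theorem~\ref{th:zhuk}(b) is an expansion of $\Theta$, and the three copies of $\Upsilon$ together form a subdirect instance. So the theorem can be iterated, which gives the following.

\begin{corollary}\label{cor:closure}
If $\Theta$ is unsatisfiable in Theorem~\ref{th:zhuk}(b), then $\Theta_0$ has no solution with $(\bx,\by)$ in the rectangular closure of the relation that $\Upsilon$ defines between $\bx$ and $\by$.
\end{corollary}

\section{Our results}\label{sec:res}

All algorithms below are deterministic.

\paragraph{Solving CSPs without polymorphisms}
Our main technical result supplies the oracle in Theorem~\ref{th:kol}(c).

\begin{theorem}\label{th:uniform}
There is an algorithm with the following property. Given a CSP instance $\I$ on a $d$-element domain whose relations have a common idempotent Siggers polymorphism, it finds a solution or reports that there is none, in $\size(\I)^{O(d)}$ time. The polymorphism is not part of the input.
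\end{theorem}

The algorithm keeps a table of facts about the algebra $(D,w)$, all of which are true. It searches for a solution using only these facts, so it never rejects a satisfiable instance. It may, however, get stuck on an unsatisfiable instance that it cannot refute. We show that such an instance yields a new fact, and that there are only $d^{O(d)}$ facts to learn.

\paragraph{General-valued languages}
Combining Theorem~\ref{th:uniform} with Theorem~\ref{th:kol}(c) gives our main result on the meta-problem.

\begin{theorem}\label{th:general}
Solvability of a general-valued language $\Gamma$ of maximum arity $r\ge1$ can be tested in $\min\{\size(\Gamma),d^r\}^{O(d)}\cdot poly(\size(\Gamma))$ time.
\end{theorem}

\paragraph{Finite-valued languages}
The exponential step in~\cite{Kol} tries every transversal of the partition $\Pi$ as a candidate core. We replace it by one explicit CSP instance.

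\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be finite-valued with maximum arity $r\ge1$, and let $\Pi$ be as in Theorem~\ref{th:kol}(a). In polynomial time one can construct a CSP instance $\K$ with constraints of arity at most $r$ and one variable $b_A\in A$ for each $A\in\Pi$, such that the following holds. If $\Gamma$ is solvable, then $\K$ is satisfiable, and $\{b_A:A\in\Pi\}$ is a core of $\Gamma$ for every solution.
\end{lemma}

\begin{theorem}\label{th:finite}
Let $\Gamma$ be a finite-valued language of maximum arity $r\ge1$.
\begin{itemize}
\item[(a)] Solvability of $\Gamma$ can be tested in $O(\sqrt[3]3^{\,d}\,2^{-d/(36r)}\cdot poly(\size(\Gamma)))$ time. For all $r$ this is $O(\sqrt[3]3^{\,d}\,2^{-\frac13\sqrt{d\log d}}\cdot poly(\size(\Gamma)))$, with a fixed polynomial.
\item[(b)] The test reduces in polynomial time to finding a satisfying assignment, if one exists, of one $\max\{r,3\}$-CNF formula with at most $2d$ variables.
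\end{itemize}
\end{theorem}

Theorem 1.1 of the preprint~\cite{OpenAI} states that the satisfying assignments of a $k$-CNF formula with $n$ variables and $m$ clauses can be counted in $(n+m)^{O_k(1)}2^{O_k(n\log\log n/\sqrt{\log n})}$ time. Given that theorem, part (b) and self-reducibility yield the bound
$$2^{O_r(d\log\log d/\sqrt{\log d})}\cdot poly(\size(\Gamma))$$
for every fixed $r$.

\section{Proofs}\label{sec:proofs}

\subsection{Networks and the table}

A {\em section} is a quotient of a subalgebra of $(D,w)$. We store it as a partition of a subset of $D$, so there are at most $(d+1)^d$ sections. Subalgebras and quotients of sections are sections.

A {\em network} $\N$ is a loopless multigraph with a section $A_e$ on each edge $e$ and an invariant relation $R_v\subseteq\prod_{e\ni v}A_e$ on each node $v$. We regard it as an instance with one variable $v\in R_v$ per node and one binary constraint per edge. That constraint says that the two incident tuples agree on the edge. We write $s_e$ for the common value in a solution $s$. The {\em width} of $\N$ is $\max_e|A_e|$ and its {\em volume} is $\sum_e|A_e|$. Its size includes $d$, the volume and the lists of tuples.

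Any CSP instance becomes a network of polynomial size if we take a node for each constraint, an equality node for each variable, and an edge for each occurrence. Given congruences $\theta_e$ of the domains, the quotient $\N/\theta$ has domains $A_e/\theta_e$ and the images of the relations $R_v$. Taking $\theta_e=1$ amounts to deleting $e$. To {\em enforce arc consistency} means to remove values and tuples until $\pr_eR_v=A_e$ whenever $e\ni v$.

A {\em translation} of an algebra $A$ is a permutation $\alpha\ne\mathrm{id}$ such that every power of $\alpha$ is the identity or has no fixed point, and
$$w(a_1,\dots,\alpha a_i,\dots,a_m)=\alpha\, w(a_1,\dots,a_m)\qquad\text{for all $i$ and all $a_1,\dots,a_m\in A$.}$$

The {\em table} has two kinds of entries.
\begin{itemize}
\item For each section $A$ with $|A|>1$, it holds either a congruence $\mu_A\neq0$ or a translation. Initially $\mu_A=1$.
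\item It holds a set of {\em rules}, initially empty. A rule is a pair $X'\subsetneq X$ of invariant relations between two sections, where $X$ is subdirect and both equal their rectangular closures. The rule {\em applies} to edges $e,e'$ at a node $v$ (possibly $e=e'$) if $\overline{\pr_{e,e'}R_v}=X$. Every rule in the table is {\em valid}: whenever it applies in a tight satisfiable network, there is a solution with $(s_e,s_{e'})\in X'$.
\end{itemize}
Starting from $A_e$, repeatedly replace the current section $A$ by $A/\mu_A$, until it is a singleton or has a translation in the table. This gives a chain of congruences
\begin{equation}\label{eq:chain}
0=\theta_e^0<\theta_e^1<\dots<\theta_e^*
\end{equation}
of $A_e$. Put $\N^*=\N/\theta^*$.

Consider a network such as $\N^*$, in which every domain is a singleton or has a given translation. Let $G_e$ be the cyclic group generated by the translation on $e$, written additively, with $G_e=0$ for a singleton. The group $G_v=\prod_{e\ni v}G_e$ acts on the tuples at $v$. For $r\in R_v$ put $H_r=\{g\in G_v:gr\in R_v\}$. Call the network {\em uniform} if, at each node, $H_r$ does not depend on $r$. The following lemma is proved in Appendix~\ref{app:trans}.

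\begin{lemma}\label{lem:central}
(a) The sets $H_r$ are subgroups, and the tuples $r\in R_v$ for which $|H_r|$ is largest form an absorbing subset of $R_v$. \\
(b) Satisfiability of a uniform network of width $k$ can be decided in polynomial time, given an oracle that solves networks of width at most $\max\{1,k/2\}$ and of at most a constant times the size.
\end{lemma}

\subsection{The search procedure}

We define two mutually recursive procedures. {\tt Reduce}$(\N)$ performs the following steps in order, and goes back to step 1 after any change.
\begin{enumerate}
\item Enforce arc consistency. If some relation is empty, return {\tt NO}. If the width is $1$, return $\N$.
\item For a node $v$, remove all $r\in R_v$ such that fixing $v=r$ and enforcing arc consistency empties a relation.
\item For a node $v$, let $E_v$ be the largest edge set with the following property. In the subnetwork on $E_v$, for every $r\in R_v$, fixing $v=r$ and enforcing arc consistency strictly shrinks the domain of every edge of $E_v$. For an edge $e$, remove all $r\in R_v$ that do not extend to a solution of the subnetwork on $E_v\cup\{e\}$.
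\item If a rule applies to $e,e'$ at $v$, keep only the tuples of $R_v$ with $(r_e,r_{e'})\in X'$.
\item If $\N^*$ is not uniform at $v$, keep only the tuples of $R_v$ whose image in $\N^*$ has the largest group $H$.
\item For a node $v$, remove all $r\in R_v$ whose image does not extend to a solution of $\N^*$.
\end{enumerate}
If nothing changes, it returns $\N$, which we then call {\em stable}.

The property in step 3 is closed under unions, so $E_v$ exists. It is found by starting from all edges and discarding those that fail to shrink. To test a tuple $r$ in step 3, we fix $v=r$, enforce arc consistency on $E_v$, try each value of $e$, and call {\tt Solve} on the resulting network of smaller width. In step 6, fixing $v$ to a single tuple keeps $\N^*$ uniform, so we use Lemma~\ref{lem:central}(b) with {\tt Solve} as the oracle.

{\tt Solve}$(\N)$ first replaces $\N$ by {\tt Reduce}$(\N)$, and returns {\tt NO} if that is the result. While some $|A_e|>1$, it calls {\tt Reduce} with $e$ fixed to each value in turn, and continues with the first result other than {\tt NO}. If all results are {\tt NO}, it aborts the whole recursion and outputs the current network, which we call {\em stuck}. When the width reaches $1$, it returns the solution.

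\begin{lemma}\label{lem:solve}
On a network of size $S$, {\tt Solve} takes $S^{O(d)}$ time. Its solutions and its answers {\tt NO} are correct. A stuck network is stable, tight and unsatisfiable, and has the following property.
\begin{itemize}
\item[($\star$)] If $E$ is a connected edge set whose subnetwork is not linked, and $e$ is any edge, then every tuple at a node of $E$ extends to a solution of the subnetwork on $E\cup\{e\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the width. All steps keep the relations invariant. For step 2, applying $w$ to $m$ arc-consistent restrictions of $\N$ gives an arc-consistent restriction. For steps 3 and 6, the surviving tuples are defined by a projection of a solution set. For the other steps this is clear.

Suppose steps 1--3 change nothing. Then (T1) holds by step 1. Property (T2) holds by step 2, since any path can be followed inside an arc-consistent restriction. Let $E$ be connected and not linked. Each component of its value graph uses a nonempty proper subset of the values of every edge of $E$. Fixing $v=r$ and enforcing arc consistency leaves only the component of $(v,r)$. Hence $E\subseteq E_v$ for every node $v$ of $E$. This gives ($\star$), and in particular (T3).

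Steps 1--3 and 6 lose no solution. Steps 4 and 5 act on a tight network. They preserve satisfiability by validity of the rules, and by Lemma~\ref{lem:central}(a) with Theorem~\ref{th:zhuk}(a). So {\tt Reduce} preserves satisfiability, and the correctness claims follow.

A call to {\tt Solve} makes polynomially many recursive calls, all of smaller width. The size grows only through Lemma~\ref{lem:central}(b), by a constant factor $c$, and then the width is at least halved. Thus the quantity
\begin{equation}\label{eq:potential}
\text{size}\cdot c^{\log(\text{width})}
\end{equation}
never increases, and all networks have size $Sd^{O(1)}$. The recursion has depth at most $d$, and a table lookup costs at most $d^{O(d)}$. The total is $S^{O(d)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:uniform} (solving CSPs without polymorphisms)}

\begin{lemma}\label{lem:learn}
There is a polynomial-time algorithm that takes a stuck network $\N$ and calls {\tt Solve} on networks obtained from $\N$ by restricting relations to subalgebras and then taking a quotient by some $\theta\ne0$. If no call aborts, it produces one of the following:
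\begin{itemize}
\item[(a)] a valid rule that applies in $\N$;
\item[(b)] a congruence $\sigma$ with $0<\sigma<\mu_A$, for a section $A$ whose table entry is $\mu_A$;
\item[(c)] a translation of a section whose table entry is a congruence.
\end{itemize}
\end{lemma}

We first deduce the theorem. Convert $\I$ to a network and call {\tt Solve}. If it aborts, run the algorithm of Lemma~\ref{lem:learn} on the stuck network. If one of its calls aborts, run it on the new stuck network instead. The new network has smaller width, or the same width and smaller volume, and \eqref{eq:potential} does not increase. So after polynomially many such changes we obtain (a), (b) or (c). We enter the result in the table, replacing $\mu_A$ in cases (b) and (c), and start again on $\I$. One round takes $\size(\I)^{O(d)}$ time.

The entry of a section changes at most $d$ times. In case (a) the table had no rule with the same $X$, since that rule would have removed a tuple in step 4. A relation $X$ is determined by two sections and the component of each of their elements, so there are $d^{O(d)}$ possibilities. Hence there are $d^{O(d)}$ rounds, which proves Theorem~\ref{th:uniform}.

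\subsection{Proof of Lemma~\ref{lem:learn} (learning from a stuck network)}

We relax $\N$ as far as we can while it still fails in a certain sense. We then show that the failure is either harmless, which gives a rule, or is measured by a homomorphism, which gives information about a section.

\paragraph{A maximal relaxation}
Append $1$ to the chain~\eqref{eq:chain} if $\theta^*_e\ne1$. A {\em labeling} $\theta$ picks a member $\theta_e$ of the chain of each edge. An edge is {\em active} if $\theta_e\ne1$. To {\em raise} an active edge is to pass to the next member $\theta_e^+$.

Define an instance $\N[\theta]$ as follows. Each edge $e$ has two {\em end} variables with domain $A_e$, one for each of its nodes. Each node $v$ imposes $R_v$ on its ends. Each end $p$ of $e$ has a {\em port}, a variable with domain $A_e/\theta_e$ that is constrained to be the class of $p$. Finally, the {\em link} of $e$ equates its two ports. This instance is an expansion of $\N$. Its projection onto a constant number of ends and ports can be computed with the calls allowed in the lemma. For $\theta=0$ no call is needed, as there are no solutions.

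A pair $(p,q)$ of ends at a node $v$, possibly with $p=q$, is {\em faithful} if the projection of the solution set onto $(p,q)$ has the same rectangular closure as $\pr_{p,q}R_v$. The instance is faithful if all such pairs are. A faithful instance is subdirect, and relaxing it keeps it faithful. If every tuple at every node extends to a solution, then the instance is faithful.

The instance $\N[0]$ is not faithful. Raise edges greedily to reach an unfaithful instance $\M=\N[\theta]$ that becomes faithful when any one active edge is raised. For an active edge $y$, let $\M^y$ be $\M$ with the link of $y$ weakened to the relation $\theta_y^+/\theta_y$. Then $\M^y$ is faithful. By step 6, $\N[\theta^*]$ is faithful, so some edge $y^*$ has $\theta_{y^*}<\theta^*_{y^*}$. Put $A=A_{y^*}/\theta_{y^*}$. The table entry of $A$ is a congruence $\mu_A$, and the weakened link of $y^*$ is $\mu_A$.

We now choose an unfaithful pair $(p,q)$, an instance $\M_0$, a list $\bo$ of {\em output} variables, and an edge set $Y\ni y^*$.
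\begin{itemize}
\item {\em Case 1: two distinct ends of active edges form an unfaithful pair.} Name them $p,q$ so that the edge $e$ of $p$ is not $y^*$. Let $\M_0$ be $\M$ without the link of $e$. Let $\bo=(p',p,q)$, where $p'$ is the port at the other end of $e$. Let $Y$ be the set of active edges other than $e$.
\item {\em Case 2: otherwise.} Take any unfaithful pair $(p,q)$. Let $\M_0=\M$, let $\bo=(p,q)$ (a single variable if $p=q$), and let $Y$ be the set of all active edges.
\end{itemize}
In both cases the following holds.
\begin{itemize}
\item[($\dagger$)] For each $y\in Y$, the ports of $y$ take every value in solutions of $\M_0$. Any two distinct ends of edges of $Y$ at one node form a faithful pair in $\M_0$.
\end{itemize}
In Case 1 this is because $\M_0$ relaxes $\M^e$. In Case 2 only the first sentence needs proof. Some node has two active edges, since otherwise every tuple would extend to a solution. That node gives a faithful pair, so $\M$ is satisfiable. If $y$ shares a node with another active edge, the corresponding pair is faithful and gives all values. If not, the two nodes of $y$ can be reassigned independently of the rest.

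\paragraph{An equivalence on outputs}
For $y\in Y$, let $\M_0^y$ be $\M_0$ with the link of $y$ weakened as above. It relaxes $\M^y$, so it is subdirect. Writing $\pr_\bo$ for the projection of the solution set, put
$$Z=\pr_\bo\M_0,\qquad W=\bigcap_{y\in Y}\pr_\bo\M_0^y .$$
Then $\varnothing\neq Z\subseteq W$. For $o,o'\in W$ write $o\sim_y o'$ if $\M_0^y$ has solutions with outputs $o$ and $o'$ that give the same pair of values to the ports of $y$. Each $\sim_y$ is reflexive, symmetric and invariant on $W$. Hence the transitive closure $\Delta$ of their union is a congruence of $W$. All these objects can be computed from projections onto at most five variables.

\begin{claim}\label{cl:one}
The set $Z$ lies in a single class $Z^+$ of $\Delta$.
\end{claim}
\begin{proof}
Suppose that $Z$ meets at least two classes. For each $y\in Y$, the class of the output of a solution of $\M_0$ depends only on the value at the ports of $y$. By ($\dagger$) this defines a function $h_y$ on all of $A_y$, whose image is the set of classes meeting $Z$.

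Let $y,y'\in Y$ meet at a node $v$. The equality $h_y(r_y)=h_{y'}(r_{y'})$ holds for the tuples $r$ used by solutions. It passes to the rectangular closure, so by ($\dagger$) it holds for all $r\in R_v$. Thus the functions $h_y$ are constant along edges of the value graph of the subnetwork of $\N$ on $Y$. No connected component of $Y$ is therefore linked.

By ($\star$), every tuple extends to a solution of the subnetwork on $Y$. In Case 1 we can add the edge $e$ as well. If both nodes of $e$ lie in one component of $Y$, this follows from ($\star$). Otherwise we choose solutions on the two sides of $e$ separately so that they agree on $e$. In both cases every tuple extends to a solution of $\M$, a contradiction.
\end{proof}

Call a set $U$ of values of $\bo$ {\em admissible} if the following holds. Whenever $\Theta_0\wedge\M_0$ is tight and unsatisfiable, and its two parts share only the variables $\bo$, the part $\Theta_0$ has no solution with $\bo\in U$. Clearly $Z$ is admissible.

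\begin{claim}\label{cl:adm}
The class $Z^+$ is admissible.
\end{claim}
\begin{proof}
It suffices to show that if $\{o'\}$ is admissible and $o\sim_y o'$, then $\{o\}$ is admissible. Let $\Theta_0\wedge\M_0$ be as in the definition. Let $\by$ be the pair of ports of $y$, let $L(\by)$ be their link, and put $\Upsilon=\M_0^y$. The instance $\Theta_0\wedge L(\by)\wedge\Upsilon(\bo,\by)$ is tight and unsatisfiable. By Theorem~\ref{th:zhuk}(b) and Lemma~\ref{lem:tight}(a), so is
$$\big[\Theta_0\wedge\Upsilon(\bo,\by')\wedge\Upsilon(\bo',\by')\big]\ \wedge\ \big[\Upsilon(\bo',\by)\wedge L(\by)\big].$$
The second bracket is a copy of $\M_0$ with outputs $\bo'$, apart from one redundant constraint. Hence the first bracket has no solution with $\bo'=o'$. Since $o\sim_y o'$, the instance $\Theta_0$ has no solution with $\bo=o$.
\end{proof}

\paragraph{Obtaining a rule}
Let $v$ be the node of $p$ and $q$. Put $P=\pr_{p,q}R_v$ and $Q=\pr_{p,q}\M$. Since the pair is unfaithful, $\overline Q\subsetneq\overline P$.

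\begin{claim}\label{cl:rule}
If $W$ is admissible, then $\overline Q\subsetneq\overline P$ is a valid rule.
\end{claim}
\begin{proof}
Add to $\M$, and to each $\M^y$, a variable $z$ with domain $P$ and the constraint $z=(p,q)$. The resulting instances are expansions of $\N$, so they are tight. Call such an instance {\em neutral} if attaching a copy of it at $z$ to any tight satisfiable instance leaves that instance satisfiable. The result of attaching is tight by Lemma~\ref{lem:tight}(b), so we can attach repeatedly.

Each $\M^y$ is neutral. For $p=q$ this holds because $\M^y$ is subdirect. For $p\ne q$ it follows from Corollary~\ref{cor:closure} with $\Upsilon=\M^y$, because the closure of $\pr_{p,q}\M^y$ contains $P$.

Next we show that $\M$ is neutral. Let $\Theta$ be tight and satisfiable, with a variable $z$ whose domain is $P$. Attach a copy of $\M^y$ at $z$ for every $y\in Y$. The result is tight and satisfiable. Obtain $\Theta_0$ from it by adding fresh variables $\bo$ and the constraint $z=(p,q)$. In Case 1 also add the constraint that $p'$ is the $\theta_e$-class of $p$. Then $\Theta_0$ is satisfiable, and in each of its solutions the attached copies show that $\bo\in W$. The instance $\Theta_0\wedge\M_0$ is tight by Lemma~\ref{lem:tight}. As $W$ is admissible, it is satisfiable. So $\Theta$ with $\M$ attached is satisfiable.

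Now suppose that the rule applies to edges $e_1,e_2$ at a node $u$ of a tight satisfiable network. Fix an odd $k>4|P|+4$ and add variables $z_1,\dots,z_k$ with domain $P$. Add one constraint on $(u,z_1,\dots,z_k)$ saying that the $z_i$ form a walk from $u_{e_1}$ to $u_{e_2}$ in the graph $P$. Precisely, $z_1$ has first coordinate $u_{e_1}$, the pair $z_k$ has second coordinate $u_{e_2}$, and consecutive $z_i$ agree alternately in the second and the first coordinate.

This constraint is subdirect. It projects onto $R_u$ because $\pr_{e_1,e_2}R_u\subseteq\overline P$. To realize $z_i=(a,b)$ for $i\le k/2$, choose $r\in R_u$ with $r_{e_1}=a$, put $z_1=\dots=z_i=(a,b)$, and use the remaining variables to walk to $r_{e_2}$. The case $i>k/2$ is symmetric.

A single subdirect constraint is a tight instance, so the enlarged instance is tight and satisfiable. Attach a copy of $\M$ at each $z_i$. By neutrality there is a solution $s$, and in it every $z_i$ lies in $Q$. Hence $(s_{e_1},s_{e_2})\in\overline Q$.
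\end{proof}

\paragraph{Obtaining information about $A$}
Consider the solutions of $\M_0^{y^*}$ whose output lies in $W$. Let $V\subseteq\mu_A$ be the set of pairs that they assign to the ports of $y^*$. By the definition of $\sim_{y^*}$, the pair determines the $\Delta$-class of the output. This gives a surjective homomorphism $\zeta:V\to W/\Delta$. By ($\dagger$) and Claim~\ref{cl:one}, $V$ contains the diagonal of $A$, and $\zeta$ maps the diagonal to $Z^+$. So $\kappa=\zeta^{-1}(Z^+)$ is reflexive and invariant, and $\sigma=\overline\kappa$ is a congruence with $\sigma\le\mu_A$.

\begin{claim}\label{cl:sigma}
If $\sigma=\mu_A$, then $W$ is admissible.
\end{claim}
\begin{proof}
Let $\Theta_0\wedge\M_0$ be tight and unsatisfiable. Replace the link of $y^*$ in $\M_0$ by $\kappa$. For every $y\in Y$, add a copy of $\M_0^y$ that shares only $\bo$ with the rest. The result is an expansion, so it is tight. A solution would have its output in $W$ and its pair of ports in $\kappa$. Its output would then lie in $Z^+$, which Claim~\ref{cl:adm} excludes.

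Apply Corollary~\ref{cor:closure} with the single constraint $\kappa$ as $\Upsilon$. It shows that there is still no solution when $\kappa$ is replaced by $\sigma=\mu_A$. At that point everything except $\Theta_0$ is a conjunction of copies of the instances $\M_0^y$, and this conjunction allows every output in $W$. So $\Theta_0$ has no solution with $\bo\in W$.
\end{proof}

The remaining case is handled by the next lemma, proved in Appendix~\ref{app:trans}.

\begin{lemma}\label{lem:zeta}
Let $V\subseteq A^2$ be reflexive and invariant. Let $\zeta$ be a homomorphism from $V$ to an algebra, such that one fiber of $\zeta$ is the diagonal. If $X$ is any other nonempty fiber, then $\pr_1X$ is absorbing. If $\pr_1X=A$, then $X$ is the graph of a translation.
\end{lemma}

We can now finish the proof of Lemma~\ref{lem:learn}. If $W=Z^+$ or $\sigma=\mu_A$, then Claims~\ref{cl:adm}--\ref{cl:sigma} give outcome (a). Otherwise $\zeta$ is not constant and $\sigma<\mu_A$. If $\sigma\ne0$, we have outcome (b). If $\sigma=0$, then $\kappa$ is the diagonal and Lemma~\ref{lem:zeta} applies. It gives a translation of $A$, which is outcome (c), or a proper absorbing subset of $A$. In the latter case let $F$ be the preimage of that subset in $A_{y^*}$. Let $X$ be the equality relation on $A_{y^*}$ and $X'$ the equality relation on $F$. This rule is valid by Theorem~\ref{th:zhuk}(a), and it applies in $\N$ with $e=e'=y^*$. So we again have outcome (a).

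\subsection{Proof of Theorem~\ref{th:general} (general-valued languages)}

Membership of an operation in $\supp^{(1)}(\Gamma)$ is decided by a linear program with $d^d$ variables. So we can find a core $B$ of $\Gamma$ in $d^{O(d)}poly(\size(\Gamma))$ time. By Lemma~\ref{lem:core} it suffices to test the core language $\Gamma[B]$.

Form the usual CSP instance whose solutions are the idempotent Siggers polymorphisms of $\Feas(\Gamma[B])$. It has one variable for each class of $B^4$ under the Siggers identity. It has one constraint for each relation and each four of its tuples, and singleton constraints that express idempotency. If $\Gamma$ is solvable, this instance is satisfiable and meets the hypothesis of Theorem~\ref{th:uniform}. Run that algorithm for the number of steps guaranteed by the theorem, and check its output. If it does not produce a solution, then $\Gamma$ is not solvable.

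If it does, then every instance over $\Feas(\Gamma[B])$ and the singleton relations meets the hypothesis of Theorem~\ref{th:uniform}. We thus have a correct oracle for Theorem~\ref{th:kol}(c), which decides whether the core language $\Gamma[B]$ is solvable.

We have used polynomially many instances, each of size $poly(\size(\Gamma))$ and with at most $d^4$ variables. After intersecting constraints with equal scopes, each also has size $d^{O(r)}$. The time bound follows.

\subsection{Proof of Lemma~\ref{lem:reduction} and Theorem~\ref{th:finite} (finite-valued languages)}

\paragraph{Proof of Lemma~\ref{lem:reduction}}
Consider the instance with variable set $D$ and one term $t=(f,x)$ for each $f\in\Gamma$ and each tuple $x$ of the arity of $f$. Let $\mathcal P$ be the polytope of its basic LP relaxation. A point $\mu\in\mathcal P$ consists of a distribution $\mu_t$ on tuples for each term and a distribution $\mu_a$ on $D$ for each $a\in D$, such that the $i$-th marginal of $\mu_{(f,x)}$ is $\mu_{x_i}$. Each map $g:D\to D$ gives an integral point $\mu^g$. Define an affine map $c$ by
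$$c_{(f,x)}(\mu)=\mathbb E_{x'\sim\mu_{(f,x)}}f(x')-f(x).$$
A distribution $\omega$ on maps is a fractional polymorphism exactly when $c(\sum_g\omega(g)\mu^g)\le0$.

The polytope $\{\mu\in\mathcal P:c(\mu)\le0\}$ contains $\mu^{\rm id}$. Compute a point $\mu^*$ in it with the largest support, by maximizing each coordinate and averaging. Call $g$ {\em allowed} if the support of $\mu^g$ is contained in that of $\mu^*$. Every $g\in\supp^{(1)}(\Gamma)$ is allowed.

Conversely, let $\Gamma$ be solvable and let $g$ be allowed. Then $\mu^*=\epsilon\mu^g+(1-\epsilon)\mu'$ for some $\epsilon\in(0,1)$ and $\mu'\in\mathcal P$. The basic LP relaxation is tight, so for every nonnegative weighting $\lambda$ of the terms we have $\min_h\langle\lambda,c(\mu^h)\rangle\le\langle\lambda,c(\mu')\rangle$. By the minimax theorem there is a distribution $\nu$ on maps with $\sum_h\nu(h)c(\mu^h)\le c(\mu')$. Choosing $g$ with probability $\epsilon$, and sampling from $\nu$ otherwise, is then a fractional polymorphism. Hence $g\in\supp^{(1)}(\Gamma)$.

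Let $\K$ say that the map sending all of each class $A\in\Pi$ to $b_A\in A$ is allowed. This is a conjunction of polynomially many constraints of arity at most $r$.

Suppose that $\Gamma$ is solvable. By Theorem~\ref{th:kol}(a), cores have size $|\Pi|$, so every solution of $\K$ gives a core. The map $h$ of that theorem has at most $|\Pi|$ values, so its image is a core and meets each class once. Thus $h$ induces a permutation of the classes. A suitable power of $h$ maps each class to one of its own points, and so gives a solution of $\K$. \qed

\paragraph{Proof of Theorem~\ref{th:finite}}
Solve $\K$. If it has no solution, then $\Gamma$ is not solvable. Otherwise apply Theorem~\ref{th:kol}(b) to $B=\{b_A:A\in\Pi\}$. If this returns a map $g$, apply Theorem~\ref{th:kol}(c) to $\Gamma[g(D)]$. Accept if and only if this certifies solvability. An acceptance is correct by Lemma~\ref{lem:core}. If $\Gamma$ is solvable, then $B$ is a core and $g(D)=B$, so we accept. It remains to solve $\K$.

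For (b), take a Boolean variable for each $a\in D$, meaning that $a$ is chosen in its class. Each forbidden tuple of $\K$ gives a negative clause of width at most $r$. For each class $A$, add a clause requiring that some element is chosen, and split it into $3$-clauses using fewer than $|A|$ new variables. Any choice of one true element per class in a satisfying assignment solves $\K$, and every solution of $\K$ arises in this way.

For (a), we use the covering-code method of Dantsin et al.~\cite{Dantsin}. Let $n$ be the number of classes of size $3$. Since $k\le2^{k/2}$ for all positive integers $k\ne3$, the other variables have at most $2^{(d-3n)/2}$ assignments, and we try them all.

Choose $t$ with $4r\le3^t<12r$, and put $\ell=(3^t-1)/2<6r$. The ternary Hamming code of length $\ell$ has $3^{\ell-t}$ words and covering radius $1$. Use it on $q=\lfloor n/\ell\rfloor$ disjoint blocks of the ternary variables, leaving the others free. This gives $3^{n-tq}$ assignments such that every assignment is within Hamming distance $q$ of one of them. To search the ball of radius $q$ around an assignment, pick a violated constraint and branch on the at most $2r$ ways to change one of its variables, to depth $q$.

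Up to a polynomial factor, the total time is
$$2^{(d-3n)/2}\cdot3^{n-tq}(2r)^q\ \le\ 2^{(d-3n)/2}\cdot3^n\cdot2^{1-n/(6r)}\ \le\ 2\cdot\sqrt[3]3^{\,d}\,2^{-d/(36r)},$$
where the last step uses $\frac13\log3-\frac12\ge\frac1{36}$. Finally, $\size(\Gamma)\ge d^r$ and $\frac d{36r}+r\log d\ge\frac13\sqrt{d\log d}$. Therefore $2^{-d/(36r)}\le2^{-\frac13\sqrt{d\log d}}\size(\Gamma)$, which gives the second bound. \qed

\appendix

\section{Proof of Lemma~\ref{lem:tight} (properties of tight instances)}\label{app:tight}

In a connected instance satisfying (T1), every component of the value graph meets every variable.

\paragraph{Part (a)}
Let $\Theta'$ be an expansion of a tight instance $\Theta$. Property (T1) is immediate. A path in $\Theta'$ maps under $S$ to a path in $\Theta$, and any sequence of values along the latter maps back under the $h_u$. So by (T2) for $\Theta$, the following holds.
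\begin{itemize}
\item[($*$)] If $S(u)=S(u')$, then every path from $u$ to $u'$ connects $h_u(a)$ to $h_{u'}(a)$, for all $a\in D_{S(u)}$.
\end{itemize}
Taking $u=u'$ gives (T2).

For (T3), let $\Lambda'$ be a connected, non-linked instance made of projections of constraints of $\Theta'$. Project the corresponding constraints of $\Theta$ onto the images of the scopes, obtaining a connected instance $\Lambda$. Fix a component $K$ of the value graph of $\Lambda'$, and put $K_u=\{a\in D_{S(u)}:(u,h_u(a))\in K\}$. This is a nonempty proper subset, and by ($*$) it depends only on $S(u)$. Each edge of the value graph of $\Lambda$ gives an edge of the value graph of $\Lambda'$, so the sets $K_u$ are closed under adjacency in $\Lambda$. Thus $\Lambda$ is not linked, and so it is subdirect. Its solutions map to solutions of $\Lambda'$, and the $h_u$ are surjective. Hence $\Lambda'$ is subdirect.

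\paragraph{Part (b)}
Let $z$ be the shared variable. Property (T1) is clear. A closed path that starts in one part makes excursions into the other, and each excursion is a closed path at $z$. Delete the excursions and apply (T2) to what remains. Then reinsert them using (T2) in the other part. This proves (T2).

For (T3), a connected non-linked instance of projections lies in one part, or splits into two connected pieces that share $z$. In the second case neither piece is linked, since otherwise all values of $z$ would be connected and the whole would be linked. So both pieces are subdirect, and their solutions can be combined along $z$.

\section{Proofs of Lemmas~\ref{lem:central} and~\ref{lem:zeta} (translations)}\label{app:trans}

By the definition of a translation,
\begin{equation}\label{eq:sum}
w(g_1a_1,\dots,g_ma_m)=(g_1+\dots+g_m)\,w(a_1,\dots,a_m)\qquad\forall g_i\in G_e .
\end{equation}
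Idempotency gives $(m-1)g=0$ for all $g\in G_e$. The orbits of $G_e$ form a congruence, and each has $|G_e|$ elements.

\paragraph{Proof of Lemma~\ref{lem:central}(a)}
Applying $w$ to $gr,g'r,r,\dots,r$ shows that $H_r$ is closed under addition, so it is a subgroup. By~\eqref{eq:sum}, $H_{w(r_1,\dots,r_m)}$ contains every $H_{r_i}$. So if some $|H_{r_i}|$ is maximal, then $|H_{w(r_1,\dots,r_m)}|$ is maximal too.

\paragraph{Proof of Lemma~\ref{lem:central}(b)}
Let $H_v$ be the common group at $v$. Let $\bar\N$ be the quotient of the network by the orbit congruences. Its width is at most $\max\{1,k/2\}$. If it has no solution, we are done.

Let $M$ be the quotient of $\prod_vG_v$ by the groups $H_v$ and by the image of $\prod_eG_e$, where each $G_e$ acts at both of its nodes. Given a solution $s$ of $\bar\N$, choose a representative of each orbit $s_e$. At each node $v$ these form a tuple in $g_vR_v$ for some $g_v\in G_v$, and by uniformity $g_v$ is unique modulo $H_v$. Let $\phi(s)\in M$ be the class of $(g_v)_v$. It does not depend on the choices, and $s$ lifts to a solution of the network exactly when $\phi(s)=0$. By~\eqref{eq:sum},
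$$\phi(w(s_1,\dots,s_m))=\phi(s_1)+\dots+\phi(s_m).$$
Taking the arguments $s_1,s_2,\dots,s_2,s_3$ shows that the image of $\phi$ is closed under $x-y+z$. So it is a coset in $M$.

Order the edges $e_1,\dots,e_n$. For each $i$ and each pair of values $a\ne b$, find two solutions $u,u'$ of $\bar\N$ that agree on $e_1,\dots,e_{i-1}$ and have values $a,b$ on $e_i$, if they exist. This is one oracle call. It uses two copies of $\bar\N$, in which the two copies of each of $e_1,\dots,e_{i-1}$ are routed through a common equality node. Let $K$ be the subgroup generated by the differences $\phi(u')-\phi(u)$.

We show by downward induction on $i$ that solutions agreeing on $e_1,\dots,e_i$ have the same value of $\phi$ modulo $K$. This is trivial for $i=n$. Assume it for $i$. Let $s,s'$ agree on $e_1,\dots,e_{i-1}$ and have values $a\ne b$ on $e_i$, and let $u,u'$ be the pair found for $(i,a,b)$. The solutions
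$$w(u',s,u,\dots,u)\qquad\text{and}\qquad w(u,s',u,\dots,u)$$
agree on $e_1,\dots,e_{i-1}$, and both have the value $a\circ b$ on $e_i$. Hence $\phi(u')+\phi(s)\equiv\phi(u)+\phi(s')$, and so $\phi(s)\equiv\phi(s')$ modulo $K$.

The case $i=0$ shows that the image of $\phi$ is $\phi(s_0)+K$ for any solution $s_0$. Whether it contains $0$ is a system of linear congruences, which can be solved in polynomial time.

\paragraph{Proof of Lemma~\ref{lem:zeta}}
Let $0$ denote the value of $\zeta$ on the diagonal.

First, if $(a,b)\in V$ and $0\circ\zeta(a,b)=0$, then $a=b$. Indeed, change the arguments of $w(a,\dots,a)$ to $b$ one at a time. Two consecutive results form a pair in $V$ on which $\zeta$ is $0\circ\zeta(a,b)=0$, so they are equal.

Next, let $(a,b)\in V$ and $c=a\circ b$. Then $(c,b)=(a,b)\circ(b,b)\in V$. Since $w$ is special, $(a,a)\circ(c,b)=(c,c)$. The first observation gives $c=b$. Exchanging the two coordinates as well, we obtain
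\begin{equation}\label{eq:ab}
a\circ b=b,\qquad b\circ a=a\qquad\forall(a,b)\in V.
\end{equation}
Let $t$ be the value of $\zeta$ on $X$, and take $(a,b)\in X$. By~\eqref{eq:ab}, $(a,a)\circ(a,b)=(a,b)$ and $(a,b)\circ(a,a)=(a,a)$. Hence $0\circ t=t$ and $t\circ0=0$.

Because $0\circ t=t$, applying $w$ to one pair from $X$, in any position, and to $m-1$ diagonal pairs gives a pair in $X$. So $\pr_1X$ is absorbing.

Suppose $(a,b),(a,b')\in X$. Because $t\circ0=0$, both of the pairs
$$w\big((b',b'),(a,b),(a,b'),\dots,(a,b')\big),\qquad w\big((b,b),(a,b'),\dots,(a,b')\big)$$
are diagonal. By~\eqref{eq:ab} they equal $(b',\,b'\circ b)$ and $(b,\,b'\circ b)$. Thus $b=b'$. By symmetry, $X$ is the graph of an injective partial function $\alpha$.

If $\pr_1X=A$, then $\alpha$ is a permutation, and it is not the identity. The closure property of $X$ shown above is exactly the identity required of a translation. It gives $\alpha^m=\alpha$, so every power of $\alpha$ is $\alpha^j$ for some $j\le m$. The pair $(a,\alpha^ja)$ results from applying $w$ to $j$ copies of $(a,\alpha a)$ and $m-j$ copies of $(a,a)$. Its value under $\zeta$ therefore does not depend on $a$. Hence $\alpha^j$ fixes every point or none.

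\end{document}
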